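\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\twr}{twr}
\newcommand*{\iv}[1]{\llbracket #1\rrbracket}
\newcommand*{\sq}{\mathbin{\square}}
\newcommand*{\narr}[2]{\nrightarrow\langle #1\rangle_{#2}}
\newcommand*{\F}{\mathbf F_2}

\title{On Chromatic Numbers of Hypergraph Products and Stepping-Up in Two Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For hypergraphs $G$ and $H$, write $G\sq H$ for the hypergraph whose hyperedges are the sets $e\times f$ with $e\in E(G)$ and $f\in E(H)$. Berge and Simonovits conjectured that $\chi(G\sq H)$ tends to infinity with $\min\{\chi(G),\chi(H)\}$. Mubayi and R\"odl refuted this using hyperedges of unbounded size, which left open the case of graphs and of every other fixed uniformity. We settle all these cases. For every $k$,
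\[
\text{there is a graph $G$ with }\chi(G)>k\text{ and }\chi(G\sq G)\le 3,
\]
and for every $r\ge3$ there is an $r$-uniform hypergraph $G$ with $\chi(G)>k$ and $\chi(G\sq G)=2$.

The proof rests on a stepping-up lemma for colourings of pairs of sets. The lemma also shows that the three-colour product Ramsey number for $n$-subsets is a tower of height at least $(4/3-o(1))n$, whereas one factor alone gives height $(1+o(1))n$.
\end{abstract}

\section{Introduction}

A product of two graphs can be coloured by looking at one coordinate only, and it is a recurring question how much can be saved by looking at both. This paper shows that, when the aim is to avoid a monochromatic product of two edges, three colours can suffice however large the chromatic numbers of the factors are.

\paragraph{Notations.}
We put $\iv n=\{0,\dots,n-1\}$ and denote by $[S]^n$ the family of $n$-subsets of $S$. Towers are given by $\twr_1(x)=x$ and $\twr_{t+1}(x)=2^{\twr_t(x)}$, and $\log^*n$ is the least $t\geq1$ with $\twr_t(2)\ge n$. Hypergraphs are finite, and their hyperedges have at least two vertices. The chromatic number $\chi(G)$ is the least number of colours in a vertex colouring of $G$ with no monochromatic hyperedge.

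\begin{definition}[Direct product]
The \emph{direct product} $G\sq H$ of two hypergraphs has vertex set $V(G)\times V(H)$ and hyperedges $e\times f$, for $e\in E(G)$ and $f\in E(H)$.
\end{definition}

Thus the direct product of two graphs is a $4$-uniform hypergraph, not to be confused with their Cartesian product. Clearly $\chi(G\sq H)\le\min\{\chi(G),\chi(H)\}$. Berge and Simonovits \cite{BS74} conjectured that $\chi(G\sq H)$ must nevertheless be large when both factors have large chromatic number. We prove that this fails in every uniformity.

\begin{theorem}\label{thm:main}
For all integers $r\ge2$ and $k\ge1$ there is an $r$-uniform hypergraph $G$ with $\chi(G)>k$ and
\[
\chi(G\sq G)\le
\begin{cases}
3&\text{if }r=2,\\
2&\text{if }r\ge3.
\end{cases}
\]
\end{theorem}

The hypergraphs are explicit. Let $S_n^r(N)$ have as vertices the increasing sequences of length $n$ in $\iv N$. For each increasing sequence of length $n+r-1$, its $r$ runs of $n$ consecutive terms form a hyperedge. In particular $S_n^2(N)$ is the \emph{shift graph} of Erd\H os and Hajnal \cite{EH68}. The chromatic number of $S_n^r(N)$ is large as soon as $N$ is a tower of height substantially more than $n$ (Appendix~\ref{app:one}). The product remains easy to colour well beyond that point.

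\begin{theorem}\label{thm:shift}
There is an absolute constant $C$ with the following property. Let $n,r\ge2$ and $1\le t\le 4n/3-C\log^*n$, and let $G=S_n^r(\twr_t(2))$. Then $\chi(G\sq G)\le3$, and $\chi(G\sq G)\le 2$ if $r\ge3$.
\end{theorem}

\paragraph{Product Ramsey numbers.}
Let $R(n)$ be the least $N$ such that, for every $3$-colouring of $[\iv N]^n\times[\iv N]^n$, there are $(n+1)$-sets $A$ and $B$ with $[A]^n\times[B]^n$ monochromatic. Colourings that ignore one factor show that $R(n)$ is a tower of height at least $(1-o(1))n$. The Erd\H os--Rado bound (see \cite{GRS90}), applied to the two factors in turn, gives height at most $(2+o(1))n$. Our colourings show that the first estimate is not the truth.

\begin{corollary}\label{cor:ramsey}
For $n$ and $t$ as in Theorem~\ref{thm:shift}, we have $R(n)>\twr_t(2)$.
\end{corollary}

\subsection{Previous results}

Berge and Simonovits \cite{BS74} studied products of complete hypergraphs. For complete graphs, $\chi(K_k\sq K_k)$ has order $\sqrt k$. Their conjecture was disproved by Mubayi and R\"odl \cite{MR07}, who found for every $k$ a hypergraph $G$ with $\chi(G)>k$ and $\chi(G\sq G)=2$. The hyperedges in that example grow with $k$, and the case of fixed uniformity remained open. To our knowledge no example with a bounded number of colours has been found since, for any $r$. Mubayi and R\"odl also proved that the product of two hypergraphs of infinite chromatic number has infinite chromatic number, so Theorem~\ref{thm:main} has no infinite version.

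For graphs, the conjecture is a strong form of the weak Hedetniemi conjecture. Indeed $\chi(G\sq H)\le\chi(G\times H)$, where $G\times H$ is the categorical product. The minimum of $\chi(G\times H)$ over graphs of chromatic number at least $k$ is the function of Poljak and R\"odl \cite{PR81}. Shitov \cite{Sh19} showed that it can be less than $k$, and Zhu \cite{Z20} that it is at most $(1/2+o(1))k$. The weak conjecture says that it is unbounded. Our results do not decide this, since $G\times G$ contains $G$.

Our starting point is the version of the Erd\H os--Hajnal stepping-up lemma due to Jartoux, Keller, Smorodinsky and Yuditsky \cite{JKSY}. In Rado's notation it reads:
\[
\text{if }r\ge3\text{ and }n\nrightarrow(s)^r_k\text{ then }2^n\nrightarrow(s+1)^{r+1}_{k+3}.
\]
In their proof, sets of regular shape (caterpillars) inherit the colour of their splitting indices. Every other set is coloured from a bounded palette by a parity of its \emph{type}, chosen so that removing an element alters it. A step therefore costs one element and a bounded number of colours. We follow this scheme, with windows of a matrix in place of subsets.

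Stepping up both factors of a product in this way costs two elements for each exponential, which gives only the trivial height $n$. We reduce the cost to three elements for two exponentials. The saving comes from letting an edge of one factor supply a colouring of the other factor. This is reminiscent of Hajnal's two $\aleph_1$-chromatic graphs with a countably chromatic categorical product \cite{H85}. The tool that does it here (Observation~\ref{obs:cross} and Lemma~\ref{lem:tree}) is a colouring of the kind studied in the grid Ramsey problem. Conlon, Fox, Lee and Sudakov \cite{CFLS15} gave such colourings of an $N\times N$ grid with $N^{o(1)}$ colours. We need a polylogarithmic number, and prove the required statement in full. Finally, the reduction to three colours uses standard ideas from distributed computing \cite{CV86,GPS88,NS95}.

\subsection{Organization of the paper}

The stepping-up lemma is proved in Section~\ref{sec:step}. In Section~\ref{sec:bounds} we iterate it, reduce the number of colours, and obtain Corollary~\ref{cor:ramsey}. Section~\ref{sec:products} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:shift}. The classical facts that we need about a single factor are proved in Appendix~\ref{app:one}.

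\section{A stepping-up lemma in two directions}\label{sec:step}

A sequence is \emph{proper} if consecutive terms differ. A matrix is proper if all its rows and columns are. Indices start at $0$. By an \emph{object of size $(p,q)$} we mean either a proper $p\times q$ matrix or a pair of proper sequences of lengths $p$ and $q$.

A sequence of length $p+1$ has two \emph{windows}, obtained by deleting its last or its first term. A $(p+1)\times(q+1)$ matrix $X$ has four windows: the $p\times q$ matrices $X^{uv}(i,j)=X(i+u,j+v)$, for $u,v\in\{0,1\}$. A pair of sequences also has four windows, obtained by choosing a window in each sequence.

\begin{definition}[Arrow notation]
Let $N,k,p,q\ge1$, and let all entries lie in $\iv N$.
\begin{itemize}
\item $N\narr{p}{k}$ means that the proper sequences of length $p$ can be $k$-coloured so that the two windows of any proper sequence of length $p+1$ get different colours.
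\item $N\narr{p,q}{k}$ means that the pairs of size $(p,q)$ can be $k$-coloured so that no pair of size $(p+1,q+1)$ has four windows of the same colour.
\item $N\narr{p\times q}{k}$ means the same for proper matrices in place of pairs.
\end{itemize}
\end{definition}

Each relation is preserved when $N$ decreases or $k$ increases. It is also preserved when $p$ or $q$ increases, as the last terms, rows or columns can be ignored. This section proves the following.

\begin{theorem}\label{thm:step}
Let $L,k\ge1$ and $p,q\ge3$.
\begin{enumerate}
\item[(1)] If $2L\narr{(p-1)\times q}{k}$, $\;2L\narr{p\times(q-1)}{k}$ and $2L\narr{p-1,q-1}{k}$, then $2^L\narr{p\times q}{k+6}$.
\item[(2)] If $8L^4\narr{(p-1)\times q}{k}$ and $8L^4\narr{p\times(q-1)}{k}$, then $2^L\narr{p,q}{k+6}$.
\end{enumerate}
\end{theorem}

Only the third hypothesis of (1) shortens both dimensions. It concerns pairs, and for pairs part (2) gains the next exponential by shortening just one dimension.

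\subsection{Preliminary results and definitions}

Binary expansion identifies $\iv{2^L}$ with the vector space $\F^L$, whose addition we denote by $\oplus$.

\paragraph{Splitting indices.}
For distinct $x,y\in\iv{2^L}$, let $s(x,y)\in\iv L$ be the most significant position at which their binary digits differ. Put
\[
\delta(x,y)=
\begin{cases}
2s(x,y)&\text{if }x<y,\\
2s(x,y)+1&\text{if }x>y.
\end{cases}
\]
Note that $\delta(x,y)\in\iv{2L}$.

\begin{observation}\label{obs:delta}
If $x\ne y$ and $y\ne z$ then $\delta(x,y)\ne\delta(y,z)$.
\end{observation}

\begin{proof}
Suppose that $s(x,y)=s(y,z)$. If $y$ has the digit $1$ in this position then $x<y>z$, and otherwise $x>y<z$. In both cases $\delta(x,y)$ and $\delta(y,z)$ have different parities.
\end{proof}

\paragraph{Splitting trees.}
A \emph{splitting tree} is a rooted binary tree whose nodes are affine subspaces of $\F^L$. The root is $\F^L$, every node of positive dimension is the disjoint union of its two children, and the leaves are single points. The two children of a node are thus parallel hyperplanes of it.

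A node $\nu$ is \emph{closed under} $y$ if $\nu\oplus y=\nu$. If it is not, then $\nu\oplus y$ is disjoint from $\nu$. For $y\ne0$ and $z\in\F^L$, let $\nu_y(z)$ be the first node on the path from the root to $\{z\}$ that is not closed under $y$. For fixed $y$, none of these nodes is a proper ancestor of another, so they form a partition $\mathcal P_y$ of $\F^L$.

\begin{observation}\label{obs:cross}
For all $z\in\F^L$ and all nonzero $x,y\in\F^L$,
\[
\nu_y(z\oplus x)\ne\nu_y(z)\quad\text{or}\quad\nu_x(z\oplus y)\ne\nu_x(z).
\]
\end{observation}

\begin{proof}
The nodes $\nu_x(z)$ and $\nu_y(z)$ lie on one path, so by symmetry we may assume that $\nu_y(z)\subset\nu_x(z)$. As $\nu_x(z)$ contains $z$ and is not closed under $x$, it does not contain $z\oplus x$. Hence $z\oplus x\notin\nu_y(z)$.
\end{proof}

\begin{lemma}\label{lem:tree}
There is a splitting tree in which $|\mathcal P_y|\le4L^3$ for every $y\ne0$.
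\end{lemma}

\begin{proof}
Grow the tree from the root. Split each node of positive dimension into a uniformly random pair of parallel hyperplanes, using fresh randomness at every node.

Fix $y\ne0$, and consider a node of dimension $d\geq1$ that is closed under $y$. Its ancestors are then closed under $y$ too. Let $2Y_d$ be the number of parts of $\mathcal P_y$ inside this node; the distribution of $Y_d$ depends only on $d$. There are $2^d-1$ ways to split the node. In $2^{d-1}$ of them neither child is closed under $y$, and in the others both are. So $Y_1=1$, and for $d\geq 2$ we have $Y_d=1$ with probability at least $1/2$, while otherwise $Y_d$ is the sum of two independent copies of $Y_{d-1}$.

Let $\varepsilon=L^{-2}$ and $g_d=\mathbf E\,(1+\varepsilon)^{Y_d}$. We claim that $g_d\le1+d\varepsilon$ for $d\le L$. This is clear for $d=1$. For $d\geq2$ we have $g_{d-1}^2\ge1+\varepsilon$, so by induction
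\[
g_d\le\frac{(1+\varepsilon)+g_{d-1}^2}{2}
\le1+(d-1)\varepsilon+\frac\varepsilon2+\frac{(d-1)^2\varepsilon^2}{2}\le1+d\varepsilon.
\]
In particular $g_L\le2$. Since $1+\varepsilon\ge2^\varepsilon$, Markov's inequality gives
\[
\Pr\bigl[Y_L>L^2(L+1)\bigr]\le2\cdot2^{-(L+1)}=2^{-L}.
\]
There are only $2^L-1$ choices of $y$. Hence some tree has $|\mathcal P_y|\le2L^2(L+1)\le4L^3$ for all of them.
\end{proof}

Fix such a tree, number the parts of each $\mathcal P_y$, and let $\kappa_y(z)\in\iv{4L^3}$ be the number of the part that contains $z$. Observation~\ref{obs:cross} becomes
\begin{equation}\label{eq:cross}
\kappa_y(z\oplus x)\ne\kappa_y(z)\quad\text{or}\quad\kappa_x(z\oplus y)\ne\kappa_x(z)
\qquad(x,y\ne0).
\end{equation}

\paragraph{Patterns and types.}
A \emph{pattern} is any matrix with entries in $\iv3$, proper or not. Let $\pi$ be a non-constant pattern, and let $(i,j)$ be the lexicographically first position with $\pi(i,j)\ne\pi(0,0)$. The \emph{type} of $\pi$ is
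\[
\tau(\pi)=2\pi(0,0)+\bigl((i+j)\bmod2\bigr)\in\iv6.
\]

\begin{observation}\label{obs:types}
Let $\pi$ be a pattern with at least three rows and three columns.
\begin{enumerate}
\item[(1)] If its four windows are constant, then $\pi$ is constant.
\item[(2)] If its four windows are non-constant, then they do not all have the same type.
\end{enumerate}
\end{observation}

\begin{proof}
(1) The windows cover $\pi$, and all of them contain its position $(1,1)$.

(2) Suppose that the types agree. Then all four windows start with the same entry $c$. Let $(i,j)$ be the first position at which $\pi^{00}$ differs from $c$. If $i\ge1$, then the first position at which $\pi^{10}$ differs from $c$ is $(i-1,j)$. If $i=0$, then $j\geq1$, and the first position at which $\pi^{01}$ differs from $c$ is $(0,j-1)$. In both cases the parity in the type changes, a contradiction.
\end{proof}

\subsection{Description and validity of the colourings}

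\paragraph{Description.}
To each object $X$ of size $(P,Q)$ over $\iv{2^L}$, with $P,Q\ge3$, we attach a $(P-1)\times(Q-1)$ pattern $\pi_X$. We call $X$ \emph{regular with value $c$} if all entries of $\pi_X$ equal $c$. To each regular $X$ we attach a \emph{derived object} $D(X)$.

\emph{Matrices.} For a proper matrix $X$ put
\[
\alpha(i,j)=\delta\bigl(X(i,j),X(i+1,j)\bigr),\qquad
\beta(i,j)=\delta\bigl(X(i,j),X(i,j+1)\bigr).
\]
By Observation~\ref{obs:delta}, the columns of $\alpha$ and the rows of $\beta$ are proper. Define
\[
\pi_X(i,j)=
\begin{cases}
0&\text{if }\alpha(i,j)\ne\alpha(i,j+1),\\
1&\text{if }\alpha(i,j)=\alpha(i,j+1)\text{ and }\beta(i,j)\ne\beta(i+1,j),\\
2&\text{otherwise.}
\end{cases}
\]
For regular $X$ there are three cases. In each, $D(X)$ has entries in $\iv{2L}$.
\begin{itemize}
\item Value $0$. The rows of $\alpha$ are proper as well. We let $D(X)=\alpha$, a proper $(P-1)\times Q$ matrix.
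\item Value $1$. The columns of $\beta$ are proper as well. We let $D(X)=\beta$, a proper $P\times(Q-1)$ matrix.
\item Value $2$. All columns of $\alpha$ are equal, and so are all rows of $\beta$. We let $D(X)$ be the pair formed by this column and this row. It has size $(P-1,Q-1)$.
\end{itemize}

\emph{Pairs.} For a pair $X=((a_i),(b_j))$ of proper sequences put
\[
x_i=a_i\oplus a_{i+1},\qquad y_j=b_j\oplus b_{j+1},\qquad z_{ij}=a_i\oplus b_j.
\]
Then $x_i,y_j\ne0$, and $z_{i+1,j}=z_{ij}\oplus x_i$ and $z_{i,j+1}=z_{ij}\oplus y_j$. Define
\[
\pi_X(i,j)=
\begin{cases}
0&\text{if }\kappa_{y_j}(z_{ij})\ne\kappa_{y_j}(z_{i+1,j}),\\
1&\text{otherwise.}
\end{cases}
\]
For regular $X$ there are two cases. In each, $D(X)$ has entries in $\iv{4L^3}\times\iv{2L}$, which we identify with $\iv{8L^4}$.
\begin{itemize}
\item Value $0$. We let $D(X)$ be the $P\times(Q-1)$ matrix with entries
\[
\bigl(\kappa_{y_j}(z_{ij}),\ \delta(b_j,b_{j+1})\bigr).
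\]
Its columns are proper by the definition of $\pi_X$, and its rows by Observation~\ref{obs:delta}.
\item Value $1$. By \eqref{eq:cross} we have $\kappa_{x_i}(z_{ij})\ne\kappa_{x_i}(z_{i,j+1})$ for all $i<P-1$ and $j<Q-1$. We let $D(X)$ be the $(P-1)\times Q$ matrix with entries
\[
\bigl(\kappa_{x_i}(z_{ij}),\ \delta(a_i,a_{i+1})\bigr).
\]
Its rows are proper by the inequality just noted, and its columns by Observation~\ref{obs:delta}.
\end{itemize}

Now assume the hypotheses of one of the two parts of Theorem~\ref{thm:step}. We colour matrices in part (1) and pairs in part (2). For each value $c$, one of the hypotheses applies to the objects derived from regular objects of size $(p,q)$ and value $c$. Let $f_c$ be a colouring that witnesses it, with colours in $\iv k$. For $X$ of size $(p,q)$ set
\[
f(X)=
\begin{cases}
f_c(D(X))&\text{if $X$ is regular with value $c$,}\\
k+\tau(\pi_X)&\text{if $X$ is not regular.}
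\end{cases}
\]
This colouring takes values in $\iv{k+6}$.

\paragraph{Validity.}
The formulas above use only nearby entries, and they do not depend on the position. This gives the following.

\begin{observation}\label{obs:commute}
Let $X$ have size $(p+1,q+1)$. The patterns of its four windows are the four windows of $\pi_X$. If $X$ is regular, then the objects derived from its four windows are the four windows of $D(X)$.
\end{observation}

Suppose that some $X$ of size $(p+1,q+1)$ has four windows of the same colour under $f$. Its pattern has size $p\times q$, so Observation~\ref{obs:types} applies to it.

If the common colour is at least $k$, then the four windows of $\pi_X$ are non-constant and have the same type. This contradicts Observation~\ref{obs:types}~(2).

If the common colour is less than $k$, then the four windows of $\pi_X$ are constant. By Observation~\ref{obs:types}~(1), $X$ is regular, with some value $c$. So $D(X)$ is defined and proper, and by Observation~\ref{obs:commute} its four windows have the same colour under $f_c$. This contradicts the choice of $f_c$, and Theorem~\ref{thm:step} is proved.

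\section{Lower bounds on product Ramsey numbers}\label{sec:bounds}

For $t\ge0$ put $N_t=\twr_{t+4}(2)^5$, so that $N_0=2^{80}$. If $T=\twr_{t+4}(2)$, then $N_{t+1}=2^L$ with $L=5T$, and
\begin{equation}\label{eq:range}
2L\le8L^4=5000\,T^4\le T^5=N_t.
\end{equation}
Hence Observation~\ref{obs:one} in the appendix gives, for all $t\geq0$,
\begin{equation}\label{eq:one}
N_t\narr{t+1}{N_0}\qquad\text{and}\qquad N_t\narr{2N_0+t}{3}.
\end{equation}

\begin{proposition}\label{prop:iterate}
Let $p,q\ge1$ and $t\ge0$, and put $k=N_0+6t$.
\begin{enumerate}
\item[(1)] If $2(p+q)\ge3t+7$ then $N_t\narr{p\times q}{k}$.
\item[(2)] If $2(p+q)\ge3t+6$ then $N_t\narr{p,q}{k}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove both statements together, by induction on $t$.

Suppose first that $\max\{p,q\}\ge t+1$, say $p\ge t+1$. Colour a matrix by its first column, and a pair by its first sequence, using the first relation in \eqref{eq:one}. Then two of the four windows already have different colours. This covers $t=0$. It also covers $\min\{p,q\}\le2$, since then $\max\{p,q\}\ge(3t+6)/2-2\ge t+1$.

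Now let $t\ge1$ and $p,q\ge3$. By \eqref{eq:range} and Theorem~\ref{thm:step}, it suffices to check the hypotheses of that theorem with entries in $\iv{N_{t-1}}$ and with $k-6$ colours. In both (1) and (2) we have
\[
2(p+q-1)\ge3(t-1)+7,
\]
so the induction hypothesis gives the two relations for matrices. In (1) we also have
\[
2(p+q-2)\ge3(t-1)+6,
\]
which gives the relation for pairs of size $(p-1,q-1)$.
\end{proof}

Next we reduce the number of colours. A \emph{subpair} of a pair of sequences consists of a run of consecutive terms from each sequence.

\begin{lemma}\label{lem:reduce}
Suppose that $N\narr{p,q}{k}$.
\begin{enumerate}
\item[(1)] If $k\narr{h}{3}$, then $N\narr{p+h-1,q+h-1}{3}$.
\item[(2)] If $k=3$, then the pairs of size $(p+1,q+1)$ over $\iv N$ can be $2$-coloured so that every pair of size $(p+3,q+3)$ has subpairs of both colours.
\end{enumerate}
\end{lemma}

\begin{proof}
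Let $f$ witness $N\narr{p,q}{k}$, and let $X$ be a pair of size $(p+m,q+m)$, with $m\geq0$. For $0\le u,v\le m$, let $F(u,v)$ be the colour under $f$ of the subpair of size $(p,q)$ that starts at the indices $u$ and $v$. If $u,v<m$, then $F$ differs from $F(u,v)$ at one of the positions
\[
(u+1,v),\qquad(u,v+1),\qquad(u+1,v+1).
\]
Call the first such position in this list the \emph{successor} of $(u,v)$.

Start at $(0,0)$ and pass to the successor $m$ times. This is possible, because after $s$ moves both coordinates are at most $s$. The values of $F$ along the way form a proper sequence of length $m+1$ over $\iv k$, which we call the \emph{trace} of $X$. The rule for successors does not depend on the position. Hence, for $l\le m$, every run of $l+1$ consecutive terms of the trace is itself the trace of a subpair of $X$ of size $(p+l,q+l)$.

(1) Colour each pair of size $(p+h-1,q+h-1)$ by the colour of its trace, under a colouring that witnesses $k\narr{h}{3}$. For a pair of size $(p+h,q+h)$, the two windows of its trace have different colours. They are the traces of two of its four windows.

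(2) Give a pair with trace $(c,c')$ the colour $c$ if $c\le1$, and the colour $1-c'$ if $c=2$. Let a pair of size $(p+3,q+3)$ have trace $(c_0,c_1,c_2,c_3)$. For $s\le2$, let $\gamma_s$ be the colour of a subpair with trace $(c_s,c_{s+1})$. If $c_0=2$ then $\gamma_0\ne\gamma_1$. If $c_1=2$ then $\gamma_1\ne\gamma_2$. Otherwise $\gamma_0=c_0\ne c_1=\gamma_1$.
\end{proof}

\begin{proposition}\label{prop:three}
Let $C=3N_0$. If $n\ge2$ and $1\le t\le4n/3-C\log^*n$, then
\[
\twr_t(2)\narr{n-1,n-1}{3}.
\]
\end{proposition}

\begin{proof}
Put $s=\log^*n$, $h=2N_0+s$, $p=n-h$ and $k=N_0+6t$. Then
\[
4p\ge3t+9N_0s-8N_0-4s\ge3t+6.
\]
So $p\geq1$, and Proposition~\ref{prop:iterate}~(2) gives $N_t\narr{p,p}{k}$. Moreover
\[
k\le N_0+8n\le N_0n\le N_s,
\]
so the second relation in \eqref{eq:one} gives $k\narr{h}{3}$. By Lemma~\ref{lem:reduce}~(1) we get $N_t\narr{n-1,n-1}{3}$, and $\twr_t(2)\le N_t$.
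\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ramsey}]
By Proposition~\ref{prop:three} we have $\twr_t(2)\narr{n,n}{3}$. List each $n$-set in increasing order, which gives a proper sequence, and colour pairs of $n$-sets accordingly. If $|A|=|B|=n+1$, then the four windows of $(A,B)$ belong to $[A]^n\times[B]^n$ and are not all of one colour.
\end{proof}

\section{Colouring products of graphs and hypergraphs}\label{sec:products}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Take $C$ from Proposition~\ref{prop:three}, and let $N=\twr_t(2)$. The vertices of $G\sq G$ are pairs of size $(n,n)$ over $\iv N$. Each hyperedge consists of all the subpairs of size $(n,n)$ of some pair $X$ of size $(n+r-1,n+r-1)$.

Since $X$ has a subpair of size $(n+1,n+1)$, any colouring that witnesses $N\narr{n,n}{3}$ leaves no hyperedge monochromatic. If $r\ge3$, then $X$ has a subpair of size $(n+2,n+2)$. In that case we use the $2$-colouring from Lemma~\ref{lem:reduce}~(2), with $p=q=n-1$.
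\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be large, $t=\lfloor4n/3-C\log^*n\rfloor$ and $G=S_n^r(\twr_t(2))$. Theorem~\ref{thm:shift} gives the required bound on $\chi(G\sq G)$. By Observation~\ref{obs:shift},
\[
\chi(G)\ge\frac{\twr_{t-n+1}(2)}{r-1}.
\]
As $t-n=(1/3-o(1))n$, this exceeds $k$ when $n$ is large enough.
\end{proof}

\begin{remark}
The graphs in Theorem~\ref{thm:main} can be taken to have arbitrarily large girth. By the sparse incomparability lemma \cite{NR89}, for every graph $G$ with $\chi(G)>k$ and every $g$ there is a graph $G'$ of girth greater than $g$ that has $\chi(G')>k$ and maps homomorphically to $G$. A valid colouring of $G\sq G$ pulls back to one of $G'\sq G'$.
\end{remark}

\begin{remark}
For $r\ge3$, two colours are of course optimal. We do not know whether two colours can suffice for graphs, nor whether the constant $4/3$ in Theorem~\ref{thm:shift} and Corollary~\ref{cor:ramsey} can be raised to $2$.
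\end{remark}

\begin{thebibliography}{99}

\bibitem{BS74} C.~Berge and M.~Simonovits. The coloring numbers of the direct product of two hypergraphs. In \emph{Hypergraph Seminar (Columbus, 1972)}, Lecture Notes in Math.\ 411, Springer, 1974, 21--33.

\bibitem{CV86} R.~Cole and U.~Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. \emph{Inform.\ and Control} 70 (1986), 32--53.

\bibitem{CFLS15} D.~Conlon, J.~Fox, C.~Lee and B.~Sudakov. On the grid Ramsey problem and related questions. \emph{Int.\ Math.\ Res.\ Not.} (2015), 8052--8084.

\bibitem{EH68} P.~Erd\H os and A.~Hajnal. On chromatic number of infinite graphs. In \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 83--98.

\bibitem{GPS88} A.~V. Goldberg, S.~A. Plotkin and G.~E. Shannon. Parallel symmetry-breaking in sparse graphs. \emph{SIAM J.\ Discrete Math.} 1 (1988), 434--446.

\bibitem{GRS90} R.~L. Graham, B.~L. Rothschild and J.~H. Spencer. \emph{Ramsey Theory}, 2nd edition. Wiley, 1990.

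\bibitem{H85} A.~Hajnal. The chromatic number of the product of two $\aleph_1$-chromatic graphs can be countable. \emph{Combinatorica} 5 (1985), 137--139.

\bibitem{JKSY} B.~Jartoux, C.~Keller, S.~Smorodinsky and Y.~Yuditsky. On multicolour Ramsey numbers and subset-colouring of hypergraphs. arXiv:2103.12627, 2021.

\bibitem{MR07} D.~Mubayi and V.~R\"odl. On the chromatic number and independence number of hypergraph products. \emph{J.\ Combin.\ Theory Ser.\ B} 97 (2007), 151--155.

\bibitem{NS95} M.~Naor and L.~Stockmeyer. What can be computed locally? \emph{SIAM J.\ Comput.} 24 (1995), 1259--1277.

\bibitem{NR89} J.~Ne\v set\v ril and V.~R\"odl. Chromatically optimal rigid graphs. \emph{J.\ Combin.\ Theory Ser.\ B} 46 (1989), 133--141.

\bibitem{PR81} S.~Poljak and V.~R\"odl. On the arc-chromatic number of a digraph. \emph{J.\ Combin.\ Theory Ser.\ B} 31 (1981), 190--198.

\bibitem{Sh19} Y.~Shitov. Counterexamples to Hedetniemi's conjecture. \emph{Ann.\ of Math.} 190 (2019), 663--667.

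\bibitem{Z20} X.~Zhu. A note on the Poljak--R\"odl function. \emph{Electron.\ J.\ Combin.} 27(3) (2020), P3.2.

\end{thebibliography}

\appendix

\section{Bounds for a single factor}\label{app:one}

Both observations below are classical \cite{EH68,CV86}. We prove them in the form in which they were used.

\begin{observation}\label{obs:one}
Let $k,p,L\ge1$.
\begin{enumerate}
\item[(1)] $k\narr{1}{k}$.
\item[(2)] If $2L\narr{p}{k}$ then $2^L\narr{p+1}{k}$.
\item[(3)] If $N\ge3$ and $N\narr{p}{k}$ then $N+1\narr{p+2}{k}$.
\end{enumerate}
\end{observation}

\begin{proof}
For (1), colour a sequence by its only term. For (2) and (3), it suffices to give a map to shorter proper sequences that commutes with taking windows.

In (2), send $(a_i)$ to $(\delta(a_i,a_{i+1}))$, which is proper by Observation~\ref{obs:delta}.

In (3), replace each interior term equal to $N$ by the least element of $\iv3$ that differs from both its neighbours, and then delete the two end terms. The neighbours of a replaced term are not replaced, so the result is proper.
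\end{proof}

Part (1) gives $N_0\narr{1}{N_0}$. Parts (1) and (3) give $N_0\narr{2N_0-5}{3}$, and hence $N_0\narr{2N_0}{3}$. Applying (2) $t$ times, with \eqref{eq:range}, yields \eqref{eq:one}.

\begin{observation}\label{obs:shift}
If $\chi(S_n^r(N))\le k$ then $N\le\twr_n((r-1)k)$.
\end{observation}

\begin{proof}
Direct each edge of $S_n^2(N)$ from $(x_0,\dots,x_{n-1})$ to $(x_1,\dots,x_n)$. The hyperedges of $S_n^r(N)$ are the vertex sets of the directed paths on $r$ vertices. Given a valid $k$-colouring of $S_n^r(N)$, label each vertex by its colour and by the number of vertices on the longest monochromatic directed path that starts at it. There are at most $(r-1)k$ labels, and adjacent vertices get different labels. So $\chi(S_n^2(N))\le(r-1)k$.

Next, suppose that $S_{m+1}^2(N)$ is properly coloured with $K$ colours. Label each increasing sequence of length $m$ by the set of colours of its increasing extensions by one term on the right. The colour of $(x_0,\dots,x_m)$ belongs to the label of $(x_0,\dots,x_{m-1})$, but not to that of $(x_1,\dots,x_m)$. Hence $\chi(S_m^2(N))\le2^K$.

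After $n-1$ such steps we reach $S_1^2(N)$, the complete graph on $N$ vertices, which gives the bound.
\end{proof}

\end{document}
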